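\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\numberwithin{equation}{section}
\renewcommand{\subsection}[1]{\medskip\noindent\refstepcounter{subsection}{\bf (\arabic{section}\alph{subsection}) #1.}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bK}{{\mathbb K}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\scrA}{{\mathcal A}}
\newcommand{\scrC}{{\mathcal C}}
\newcommand{\scrH}{{\mathcal H}}
\newcommand{\scrM}{{\mathcal M}}
\newcommand{\scrN}{{\mathcal N}}
\newcommand{\scrO}{{\mathcal O}}
\newcommand{\scrP}{{\mathcal P}}
\newcommand{\HH}{\mathit{HH}}
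\newcommand{\Perf}{\mathit{Perf}}
\newcommand{\Aut}{\mathit{Aut}}
\newcommand{\GL}{\mathit{GL}}
\newcommand{\Sym}{\mathit{Sym}}
\newcommand{\Mat}{\mathit{Mat}}
\newcommand{\iso}{\cong}
\newcommand{\htp}{\simeq}

\title[Noncommutative Hodge theory in families]{Noncommutative Hodge theory over spaces\\ and over differential graded bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kaledin's theorem says that the Hodge-to-de Rham spectral sequence of a smooth and proper dg category in characteristic zero degenerates. We ask what remains of this when the category varies over a topological space, or over a commutative dg algebra. Over a simply connected space, the Hochschild complexes form a constant family. This is the categorical form of the splitting conjectured by Lalonde and McDuff for Hamiltonian fibre bundles. Over a dg algebra which is connective, or cohomologically connected, degeneration holds. Over a general dg algebra it is false: there is a finitely generated one, concentrated in degrees $0$ and $1$, over which arbitrarily long differentials occur.
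\end{abstract}

\maketitle

\section{Introduction}

This paper is about the relation between two properties of a family of noncommutative spaces: the rigidity of periodic cyclic homology, and the degeneration of the Hodge-to-de Rham spectral sequence. In its simplest form, that relation is a statement about the linear differential equation
\begin{equation} \label{eq:basic}
dg + \delta g = 0.
\end{equation}
Here $d$ is the differential of a commutative dg algebra, which describes the base of the family. The matrix $\delta$ is a power series in a formal variable $u$, with coefficients in a nilpotent ideal, and $d+\delta$ is the differential computing negative cyclic homology. Rigidity says that \eqref{eq:basic} has a solution $g$ congruent to the identity, provided that one allows poles in $u$. One would like a solution without poles. To find it, factor
\begin{equation}
g = g_+ g_-,
\end{equation}
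where $g_+$ is a power series, and $g_- - 1$ involves only negative powers of $u$. Then \eqref{eq:basic} turns into
\begin{equation}
g_+^{-1}(dg_+ + \delta g_+) = -(dg_-) g_-^{-1}.
\end{equation}
The two sides have no power of $u$ in common. Hence both vanish, and $g_+$ is the desired solution.

The background is the degeneration conjecture of Kontsevich and Soibelman \cite{ks} for smooth and proper dg categories in characteristic zero. For $\bZ$-graded categories, it was proved over a field by Kaledin \cite{kaledin}, and over an ordinary commutative ring by Mathew \cite{mathew}. Unlike a variety, a dg category can have higher automorphisms, which are governed by Hochschild cohomology in nonpositive degrees. As a result, there are nontrivial families over bases which classical algebraic geometry sees as points, such as a simply connected homotopy type, or a dg algebra with $H^0$ a field. We consider two questions about such families. Does the Leray spectral sequence degenerate, as in the theorems of Blanchard and Deligne? And does Kaledin's theorem hold over every commutative dg algebra? The first question has a positive answer for simply connected bases. The second one has a negative answer, even though the theorem does extend to the two kinds of dg algebras which are most commonly used as bases.

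Section \ref{sec:results} states the results, and Section \ref{sec:context} discusses their relation with earlier work. Section \ref{sec:lifting} turns the computation above into a lifting lemma for cohomology classes. That lemma is applied to spaces in Section \ref{sec:spaces}, and to dg algebras in Section \ref{sec:complete}. Section \ref{sec:failure}, which can be read independently, contains the counterexample.

\section{The results\label{sec:results}}

Throughout, $K$ is a field of characteristic zero, and gradings are cohomological. Dg categories are considered up to Morita equivalence, and as objects of the corresponding $\infty$-category.

\subsection{Degeneration}
Let $R$ be a commutative dg algebra over $\bQ$ (a cdga, with no restriction on the degrees), and $\scrC$ a smooth and proper dg category over $R$. Write $C = C(\scrC/R)$ for the Hochschild complex relative to $R$. This is a perfect $R$-module, whose formation commutes with base change. Using the Connes operator $B$ and a variable $u$ of degree $2$, one forms the negative and periodic cyclic complexes
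\begin{equation}
C[[u]], \qquad C((u)) = C[[u]][u^{-1}],
\end{equation}
both with differential $b + uB$. Power series are always meant in the graded sense. The $u$-adic filtration gives rise to the Hodge-to-de Rham spectral sequence, whose $j$-th differential raises the power of $u$ by $j$. That spectral sequence degenerates if and only if
\begin{equation} \label{eq:degeneration}
H^*(C[[u]]/u^n) \longrightarrow H^*(C) = \HH_*(\scrC/R) \quad \text{is onto for all $n$.}
\end{equation}
Kaledin's theorem \cite{kaledin} says that \eqref{eq:degeneration} holds if $R = K$.

\subsection{Families over a space}
For this part, let $\bK$ be either $K$ or $K[t^{\pm 1}]$, with $|t| = 2$. The second choice corresponds to $\bZ/2$-graded categories. Let $\scrC$ be a smooth and proper dg category over $\bK$.

\begin{assumption} \label{th:assumption}
The Hodge-to-de Rham spectral sequence of $\scrC$ over $\bK$ degenerates. (For $\bK = K$, this is automatic.)
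\end{assumption}

A local system of categories with fibre $\scrC$, over a connected pointed CW complex $Y$, is a pointed map $Y \rightarrow B\Aut(\scrC)$, where $\Aut(\scrC)$ is the space of autoequivalences. Taking Hochschild complexes fibrewise gives a local system $\scrM$ of chain complexes, in the homotopy coherent sense. Its cohomology is the target of a Leray spectral sequence
\begin{equation} \label{eq:leray}
H^*(Y; \HH_*(\scrC/\bK)) \Longrightarrow H^*(Y;\scrM).
\end{equation}

\begin{theorem} \label{th:spaces}
Suppose that Assumption \ref{th:assumption} holds, and that the monodromy $\pi_1(Y) \rightarrow \pi_0\Aut(\scrC)$ is trivial (for instance, because $Y$ is simply connected). Then $\scrM$ is equivalent to a constant local system. In particular, \eqref{eq:leray} degenerates, and there is an isomorphism of $H^*(Y;\bK)$-modules
\begin{equation}
H^*(Y;\scrM) \iso H^*(Y;\bK) \otimes_{\bK} \HH_*(\scrC/\bK).
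\end{equation}
\end{theorem}

By a transfer argument, \eqref{eq:leray} also degenerates if the monodromy has finite image. We make no claim about infinite monodromy. Taking $Y$ to be a classifying space yields:

\begin{corollary} \label{th:equivariant}
Let a connected topological group $G$ act on $\scrC$, in the homotopy coherent sense. Under Assumption \ref{th:assumption}, the homotopy fixed points of $G$ on the Hochschild complex have cohomology $H^*(BG;\bK) \otimes_{\bK} \HH_*(\scrC/\bK)$.
\end{corollary}

\begin{remark}
Smoothness alone is not enough. Let $G = \mathit{SU}(2)$ act on itself by translation, and hence on the smooth category $\Perf(C_{-*}(\Omega G))$. The Hochschild complex is that of chains on the free loop space of $G$ \cite{goodwillie}. Since $G$ acts freely on that space, with quotient $\Omega G$, the associated local system on $BG$ is not constant.
\end{remark}

\subsection{Families over a dg algebra}
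From now on, everything is $\bZ$-graded.

\begin{theorem} \label{th:positive}
Let $R$ be a cdga which satisfies one of the following conditions:
\begin{itemize}
\item[(i)] $H^i(R) = 0$ for $i>0$;
\item[(ii)] $H^i(R) = 0$ for $i<0$, and $H^0(R)$ is a field.
\end{itemize}
Then, for any smooth and proper dg category $\scrC$ over $R$, $\HH_*(\scrC/R)$ is a finitely generated projective $H^*(R)$-module, and the Hodge-to-de Rham spectral sequence degenerates.
\end{theorem}

The condition on $H^0(R)$ in (ii) cannot be dropped.

\begin{theorem} \label{th:negative}
There is a smooth affine complex fivefold $P$, with a locally nilpotent derivation $D$, such that the cdga
\begin{equation} \label{eq:bad-base}
R = \scrO(P) \oplus \scrO(P)\xi, \qquad |\xi| = 1, \quad df = D(f)\xi,
\end{equation}
has the following property. For every $r \geq 1$, there is a smooth and proper dg category over $R$ whose Hodge-to-de Rham spectral sequence has a nonzero $j$-th differential, for some $j \geq r$.
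\end{theorem}

Hence, the degeneration conjecture is false over dg bases, and so is any weakened version with a bound on the page that depends only on the base.

\section{Motivation and context\label{sec:context}}

Nothing in this section is used in the proofs. Its purpose is to explain where the questions come from, and which ideas are borrowed.

\subsection{Fibre bundles}
Blanchard \cite{blanchard} and Deligne \cite{deligne} showed that the Hard Lefschetz property of the fibre forces the Leray spectral sequence of a polarized family to degenerate. Lalonde and McDuff \cite{lalonde-mcduff} raised the question of whether the rational cohomology of every Hamiltonian fibre bundle splits in the same way, and proved that for several classes of bases. The categorical counterpart of a Hamiltonian bundle is a local system of Fukaya categories, as constructed in the monotone case by Savelyev \cite{savelyev}. Actions of connected groups on categories are the starting point of Teleman's programme \cite{teleman}. In those terms, Theorem \ref{th:spaces} corresponds to the Lalonde--McDuff splitting, and Corollary \ref{th:equivariant} to the equivariant formality of Hamiltonian group actions.

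A smooth and proper category has no Lefschetz operator, so the classical argument is not available. To draw symplectic conclusions from our result, one would need a family version of the open-closed isomorphism, and we do not pursue that here.

\subsection{Period maps}
The rigidity of periodic cyclic homology is due to Goodwillie \cite{goodwillie}, and its infinitesimal form is Getzler's connection \cite{getzler}. Deducing local freeness of Hodge cohomology from rigidity and degeneration is an idea of Deligne \cite{deligne}. Normalizing a basis by splitting off negative powers of $u$ is the device used by Barannikov \cite{barannikov} for semi-infinite variations of Hodge structure.

The earlier work closest to our positive results is that of Fiorenza--Manetti \cite{fiorenza-manetti} and Iwanari \cite{iwanari}, who construct period maps for derived deformations of K\"ahler manifolds and of dg algebras, respectively. For Artinian connective bases, Proposition \ref{th:complete} below should be seen as an elementary version of that theory. For ordinary rings, Theorem \ref{th:positive}(i) is the theorem of Mathew \cite{mathew}.

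On the negative side, Efimov \cite{efimov} disproved the generalizations of the degeneration conjecture in which one drops either smoothness or properness. Theorem \ref{th:negative} retains both hypotheses and changes the base. It rests on a classical fact, which is that the Hodge filtration of a family over a complete curve need not split. The obstruction comes from the Kodaira--Spencer class.

\section{Lifting bases\label{sec:lifting}}

In both of our applications, the base is built up in small steps. This section isolates the algebra of a single step.

\begin{setup} \label{th:setup}
Let $S$ be a graded commutative $\bK$-algebra, with an augmentation whose kernel $I$ is nilpotent. Let $N$ be a graded free $S[[u]]$-module of finite rank, and $v = (v_1,\dots,v_m)$ a homogeneous basis of $N/I[[u]]N$ over $\bK[[u]]$. We assume that elements
\begin{equation}
f = (f_1,\dots,f_m) \in N[u^{-1}]^m
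\end{equation}
are given, which reduce to $v$ modulo $I((u))$. A basis $e$ of $N$ which reduces to $v$ is called normalized if
\begin{equation} \label{eq:normalized}
e = g_- f, \qquad g_- \in 1 + \Mat_m(u^{-1}I[u^{-1}]).
\end{equation}
\end{setup}

\begin{lemma} \label{th:birkhoff}
There is exactly one normalized basis.
\end{lemma}

\begin{proof}
Take any basis $\tilde{e}$ of $N$ which reduces to $v$. Since $I$ is nilpotent, $f$ is a basis of $N[u^{-1}]$, and $\tilde{e} = gf$ for some $g \in 1 + \Mat_m(I((u)))$. We claim that $g = g_+g_-$, with $g_+ \in 1 + \Mat_m(I[[u]])$ and $g_-$ as in \eqref{eq:normalized}.

Suppose that we have matrices $g_\pm$ of that kind, such that $g_+^{-1} g\, g_-^{-1} = 1 + h$, where $h$ has entries in $I^j((u))$. Write $h = h_+ + h_-$ as the sum of its power series part and polar part. Replacing $g_+$ by $g_+(1+h_+)$, and $g_-$ by $(1+h_-)g_-$, increases $j$. After finitely many steps, we get the claimed factorization, and then $e = g_+^{-1}\tilde{e}$ is normalized.

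The matrix relating two normalized bases is a power series, and is also of the form \eqref{eq:normalized}. Hence it is the identity.
\end{proof}

\begin{lemma} \label{th:lifting}
Let $G$ be a graded $\bK$-module, and $\partial: S \rightarrow G$ a $\bK$-linear map with $\partial 1 = 0$. Suppose that $\partial_N: N \rightarrow G[[u]]^m$ is a $\bK[[u]]$-linear map whose extension to $N[u^{-1}]$ satisfies
\begin{equation} \label{eq:leibniz}
\partial_N (s_1f_1 + \cdots + s_mf_m) = (\partial s_1,\dots,\partial s_m) \quad \text{for $s_i \in S((u))$.}
\end{equation}
Then $\partial_N$ annihilates the normalized basis.
\end{lemma}

\begin{proof}
By \eqref{eq:normalized} and \eqref{eq:leibniz}, $\partial_N e_i$ contains only negative powers of $u$. Because $e_i \in N$, it is also a power series.
\end{proof}

\section{Local systems of categories\label{sec:spaces}}

We work in the situation of Theorem \ref{th:spaces}. Write $\scrN$ and $\scrP = \scrN[u^{-1}]$ for the local systems of negative and periodic cyclic complexes.

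\subsection{Rigidity}
We will use Goodwillie's theorem \cite{goodwillie}, in the following form. Take a map of dg algebras over $K$, whose cohomologies are concentrated in degrees $\leq 0$. If the induced map on $H^0$ is onto and has nilpotent kernel, then the map on periodic cyclic homology is an isomorphism.

\begin{lemma} \label{th:hp-constant}
$\scrP$ is equivalent to a constant local system of $\bK((u))$-modules.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the identity component of $\Aut(\scrC)$. By the assumption on the monodromy, the classifying map lifts to $B\Gamma$. It is therefore sufficient to trivialize the action of $\Gamma$ on $C(\scrC/\bK)((u))$.

Let $Z$ be the Hochschild cochain complex of $\scrC$, which is the $E_2$-algebra of endomorphisms of the identity functor. Let $Z' = \tau^{\leq 0}Z$ be its connective cover, considered as an $E_2$-algebra over $K$. The category $\Perf(Z')$ is monoidal, and acts on $\scrC$ by $\bK$-linear functors (see \cite{lurie} for this formalism). Since $Z$ and $Z'$ have the same space of units, the action identifies $\Gamma \htp B\GL_1(Z)$, as a grouplike $E_1$-space, with the component of the unit in the space of objects of $\Perf(Z')$.

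The negative and periodic cyclic complexes are lax monoidal functors. Hence $C(Z'/K)[[u]]$ and $C(Z'/K)((u))$ are $E_1$-algebras, and $C(\scrC/\bK)((u))$ is a module over the latter. An object of $\Perf(Z')$ is the same as a functor from $\Perf(K)$. Applying the negative cyclic complex to such functors gives the Chern character, which is an $E_1$-map
\begin{equation}
\Gamma \longrightarrow \GL_1\big(C(Z'/K)[[u]]\big).
\end{equation}
By construction, $\Gamma$ acts on $C(\scrC/\bK)((u))$ through this map and the module structure.

Since $\scrC$ is smooth and proper, $H^0(Z)$ is a finite-dimensional commutative $K$-algebra. Let $K'$ be its quotient by the nilradical. The truncation $Z' \rightarrow K'$ is a map of $E_2$-algebras, so we get a commutative diagram of grouplike $E_1$-spaces
\begin{equation}
\xymatrix{
\Gamma \ar[r] & \GL_1\big(C(Z'/K)[[u]]\big) \ar[r] \ar[d] & \GL_1\big(C(Z'/K)((u))\big) \ar[d]^-{\htp} \\
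& \GL_1\big(C(K'/K)[[u]]\big) \ar[r] & \GL_1\big(C(K'/K)((u))\big).
}
\end{equation}
The right hand arrow is an equivalence by Goodwillie's theorem. Because $K'$ is a finite product of finite separable extensions of $K$, we have $C(K'/K)[[u]] \htp K'[[u]]$. That complex has no cohomology in negative degrees, so its space of units is discrete. Since $\Gamma$ is connected, its map to that discrete group is trivial as an $E_1$-map. The composition in the top row is therefore trivial as well.
\end{proof}

\subsection{Induction over cells}
By Assumption \ref{th:assumption}, the cohomology of the fibre of $\scrN$ at the base point is a free $\bK[[u]]$-module. Fix a homogeneous basis $v$ of it. Setting $u = 0$ turns $v$ into a basis of $\HH_*(\scrC/\bK)$.

\begin{lemma} \label{th:cells}
If $Y$ is a finite complex, the $v_i$ extend to classes in $H^*(Y;\scrN)$.
\end{lemma}

\begin{proof}
We may assume that the base point is the only $0$-cell. By Lemma \ref{th:hp-constant}, the $v_i$ extend to classes
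\begin{equation}
f_i \in H^*(Y;\scrP) = H^*(Y;\scrN)[u^{-1}].
\end{equation}
Let $Y_1 \subset Y_2$ be subcomplexes which differ by a single cell, and suppose that the $v_i$ have been extended to $H^*(Y_1;\scrN)$. Since $Y_1$ is connected, those extensions trivialize $\scrN|Y_1$. Hence $N = H^*(Y_1;\scrN)$ is free over $S[[u]]$, where $S = H^*(Y_1;\bK)$. Together with the restrictions of the $f_i$, this is an instance of Setup \ref{th:setup}.

Set $G = H^*(Y_2,Y_1;\bK)$. Choose a path from the base point to the new cell. Parallel transport of $v$ along that path identifies $H^*(Y_2,Y_1;\scrN)$ with $G[[u]]^m$. Because the $f_i$ are defined over all of $Y$, their restrictions to the new cell agree with the transported $v_i$. The connecting maps
\begin{equation}
\partial: S \longrightarrow G, \qquad \partial_N: N \longrightarrow G[[u]]^m
\end{equation}
commute with multiplication by classes defined on $Y_2$, hence satisfy \eqref{eq:leibniz}. By Lemma \ref{th:lifting}, the normalized basis of $N$ extends over $Y_2$.
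\end{proof}

\begin{proof}[Proof of Theorem \ref{th:spaces}]
It is enough to show that restriction to the base point,
\begin{equation} \label{eq:restriction}
H^*(Y;\scrM) \longrightarrow \HH_*(\scrC/\bK),
\end{equation}
is onto. Indeed, lifts of a basis then define a map from a constant local system to $\scrM$, which is an equivalence on one fibre, and hence on all of them.

For finite $Y$, surjectivity follows from Lemma \ref{th:cells} by setting $u = 0$. In general, since the fibres of $\scrM$ are perfect, \eqref{eq:restriction} is dual to the map $\HH_*(\scrC/\bK)^\vee \rightarrow H_*(Y;\scrM^\vee)$. Homology is the direct limit of its values on finite connected subcomplexes, so the injectivity of that map follows from the finite case.
\end{proof}

\section{Complete dg algebras\label{sec:complete}}

We now replace the filtration by cells with the powers of an augmentation ideal.

\subsection{The local statement}

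\begin{setup} \label{th:setup-complete}
Let $R$ be a cdga over $K$, with an augmentation whose kernel $\mathfrak{m}$ satisfies $R = \varprojlim_k R/\mathfrak{m}^k$ in each degree.
\end{setup}

\begin{proposition} \label{th:complete}
Let $\scrC$ be a smooth and proper dg category over such an $R$. Then $\HH_*(\scrC/R)$ is a free $H^*(R)$-module of finite rank, with a basis that lifts to negative cyclic homology.
\end{proposition}

To prepare for the proof, represent $\scrC$ by a semi-free dg algebra $\scrA$ over $R$, and use normalized Hochschild complexes. Write
\begin{equation}
R_k = R/\mathfrak{m}^k, \quad C = C(\scrA/R), \quad C_k = C/\mathfrak{m}^kC, \quad N_k = H^*(C_k[[u]]).
\end{equation}
Then $C_1$ is the Hochschild complex of $\scrA/\mathfrak{m}\scrA$, which is smooth and proper over $K$. By Kaledin's theorem, there are classes $v_1,\dots,v_m \in N_1$ which reduce to a basis of $H^*(C_1)$.

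\begin{lemma} \label{th:flat-sections}
The $v_i$ lift to elements of $\varprojlim_k N_k[u^{-1}]$.
\end{lemma}

\begin{proof}
This is the argument of \cite{goodwillie}. Consider the Hochschild complex $E = C(\scrA/K)$ relative to $K$, with the filtration $F^jE$ induced by the powers $\mathfrak{m}^j\scrA$. Its $j$-th graded piece is the weight $j$ part of the Hochschild complex of $\mathit{gr}\,\scrA$.

Let $\theta$ be the derivation of $\mathit{gr}\,\scrA$ which multiplies elements by their weight. By the Cartan homotopy formula (\cite[Section 4.1]{loday}, or \cite{getzler} in the dg case), the Lie derivative along $\theta$ is nullhomotopic on the periodic cyclic complex, by a homotopy which preserves weights. On the weight $j$ part, that Lie derivative is multiplication by $j$. Therefore $(\mathit{gr}^jE)((u))$ is acyclic for $j>0$, and the projection
\begin{equation}
(E/F^kE)((u)) \longrightarrow C_1((u))
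\end{equation}
is a quasi-isomorphism for each $k \geq 1$. That projection factors through $C_k((u))$, compatibly for all $k$, which provides the lifts.
\end{proof}

\begin{proof}[Proof of Proposition \ref{th:complete}]
For any complex $T$ of $K$-vector spaces, cocycles representing the $v_i$ define a quasi-isomorphism
\begin{equation} \label{eq:graded-piece}
T[[u]]^m \longrightarrow (T \otimes C_1)[[u]].
\end{equation}
To see that, note that both sides are $u$-adically complete, and reduce modulo $u$. (Here and below, we suppress the shifts by the degrees of the $v_i$.)

We show by induction that the $v_i$ lift to $N_k$. Given such lifts, the resulting map $R_k[[u]]^m \rightarrow C_k[[u]]$ is a quasi-isomorphism, by \eqref{eq:graded-piece} for $T = \mathfrak{m}^j/\mathfrak{m}^{j+1}$ and $j<k$. Hence $N_k$ is free over $S[[u]]$, where $S = H^*(R_k)$. The augmentation ideal of $S$ is nilpotent. With the elements $f_i$ from Lemma \ref{th:flat-sections}, we are in Setup \ref{th:setup}.

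Set $G = H^*(\mathfrak{m}^k/\mathfrak{m}^{k+1})$. The surjections $R_{k+1} \rightarrow R_k$ and $C_{k+1} \rightarrow C_k$ have connecting maps $\partial: S \rightarrow G$ and, using \eqref{eq:graded-piece} again, $\partial_N: N_k \rightarrow G[[u]]^m$. Each $f_i$ lifts to a cocycle in $C_{k+1}((u))$ whose reduction represents $v_i$. The Leibniz rule then gives \eqref{eq:leibniz}. By Lemma \ref{th:lifting}, the normalized basis of $N_k$ lifts to $N_{k+1}$, which completes the induction.

By the uniqueness part of Lemma \ref{th:birkhoff}, the normalized bases for different $k$ are compatible. They therefore come from classes in $H^*(\hat{C}[[u]])$, where $\hat{C} = \varprojlim_k C_k$. The resulting map $R^m \rightarrow \hat{C}$ is an inverse limit of quasi-isomorphisms, taken along surjections, so it is a quasi-isomorphism. Finally, $C$ is a semi-free and perfect $R$-module, and $R$ is complete. Hence $C \rightarrow \hat{C}$ is a quasi-isomorphism, and so is $C[[u]] \rightarrow \hat{C}[[u]]$.
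\end{proof}

\subsection{Proof of Theorem \ref{th:positive}}
In case (ii), $R$ is an algebra over $K = H^0(R) \htp \tau^{\leq 0}R$. It has a Sullivan model \cite{sullivan}, which is free over $K$ on generators of positive degree. For that model, $\mathfrak{m}^k$ is zero in degrees $<k$. We are therefore in Setup \ref{th:setup-complete}, and Proposition \ref{th:complete} applies directly.

In case (i), we use the fact that a smooth and proper category over a filtered colimit of commutative algebras is defined at a finite stage \cite[Section 2]{mathew}. The conclusion of the theorem is preserved by base change. Hence we may assume that $R$ is free over $\bQ$, as a graded commutative algebra, on finitely many generators of degree $\leq 0$. Its differential is linear over the polynomial ring $R^0$. Set $A = H^0(R)$, and consider the maps of $A$-modules
\begin{equation} \label{eq:reduce}
H^*(C[[u]]/u^n) \longrightarrow H^*(C \otimes_R A).
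\end{equation}
The target is finitely generated, since $C$ is perfect.

Given a closed point of $\mathit{Spec}(A)$, let $\hat{R}^0$ be the completion of $R^0$ there. It is a power series ring over the residue field $K$, and $\hat{R} = R \otimes_{R^0} \hat{R}^0$ is as in Setup \ref{th:setup-complete}. Proposition \ref{th:complete} for $\hat{R}$ shows that after the flat base change to $\hat{R}^0$, the map \eqref{eq:reduce} is onto and its target is free. Since this holds at every closed point, \eqref{eq:reduce} itself is onto, and its target is projective.

Choose an $R$-module $\Pi$, which is a direct summand of a finite sum of shifts of $R$, such that $H^*(\Pi) = H^*(R) \otimes_A H^*(C \otimes_R A)$. A section of \eqref{eq:reduce} defines a map $\Pi \rightarrow C[[u]]/u^n$. The composite $\Pi \rightarrow C$ becomes a quasi-isomorphism after tensoring with $A$. Its cone has cohomology bounded above, so the composite is already a quasi-isomorphism. This proves both projectivity and \eqref{eq:degeneration}. \qed

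\section{A base over which degeneration fails\label{sec:failure}}

Over an affine variety, the Hodge filtration of a family always splits. The point of the following construction is that a cdga with cohomology in positive degrees can encode a variety which is not affine.

\subsection{A Shimura curve}
Let $\Sigma$ be the quotient of the upper half plane by a torsion-free congruence subgroup of the norm one units in an indefinite quaternion division algebra over $\bQ$. We need the following classical facts (see e.g.\ \cite{viehweg-zuo}).

The curve $\Sigma$ is compact, of genus $\geq 2$, and carries a projective family of abelian surfaces with quaternionic multiplication. As a filtered flat bundle, the first de Rham cohomology of that family is $V \oplus V$. Here $V$ has rank two, and is filtered by a line subbundle $L$. Write $L' = V/L$. The Kodaira--Spencer map $L \rightarrow L' \otimes \Omega^1_\Sigma$ is an isomorphism, so that
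\begin{equation} \label{eq:degree}
\deg(L) = -\deg(L') > 0.
\end{equation}

Fix $r \geq 1$. The flat bundle $W = \Sym^rV$ has the Hodge filtration
\begin{equation}
F^p \iso L^p \otimes \Sym^{r-p}V, \qquad 0 \leq p \leq r.
\end{equation}

\begin{lemma} \label{th:no-extension}
The inclusion $F^r \rightarrow F^1$ does not extend to a map $W \rightarrow F^1$.
\end{lemma}

\begin{proof}
Suppose that it does, and think of the extension as an endomorphism $\phi$ of $W$. Its characteristic polynomial is constant. Hence the generalized eigenspace $W_1$ for the eigenvalue $1$ is a direct summand of $W$. It is nonzero, because it contains $F^r$. Since $\phi$ is invertible on $W_1$, we have $W_1 \subset F^1$, and then $W_1$ is a direct summand of $F^1$ as well.

This means that $W_1$ and $W_1 \otimes L^{-1}$ are direct summands of the flat bundles $\Sym^rV$ and $\Sym^{r-1}V$, respectively. Both therefore carry holomorphic connections, and have degree zero \cite{atiyah}. That contradicts \eqref{eq:degree}.
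\end{proof}

Set $Q = W/F^r$. The map $\Sym^rV \rightarrow \Sym^{r-1}V \otimes V \rightarrow \Sym^{r-1}V \otimes L'$ induces an isomorphism
\begin{equation} \label{eq:quotient}
Q \iso \Sym^{r-1}V \otimes L'.
\end{equation}
Consider the class of the extension $0 \rightarrow F^r \rightarrow W \rightarrow Q \rightarrow 0$,
\begin{equation} \label{eq:epsilon}
\epsilon \in H^1(\Sigma, Q^\vee \otimes F^r).
\end{equation}
Its image in $H^1(\Sigma, Q^\vee \otimes F^p)$ vanishes exactly if $F^r \rightarrow F^p$ extends to $W$. That image is therefore zero for $p = 0$ and, by Lemma \ref{th:no-extension}, nonzero for $p = 1$.

\subsection{The base}
Let $\pi: U \rightarrow \Sigma$ be the affine morphism defined by
\begin{equation} \label{eq:functions}
\pi_*\scrO_U = \bigoplus_{j \geq 0,\; k \in \bZ} \Sym^j(V^\vee) \otimes (L')^k.
\end{equation}
Its fibre is $\bC^2 \times \bC^*$, so $U$ is a smooth fourfold. Quasi-coherent sheaves on $U$ have no cohomology in degrees $>1$. By \eqref{eq:quotient}, the bundle $Q^\vee$ is a direct summand of \eqref{eq:functions}, for every value of $r$.

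By \eqref{eq:degree}, some positive power of $(L')^{-1}$ has two sections $x,y$ without common zeros. They define an affine morphism $U \rightarrow \bC^2 \setminus \{0\}$. In particular, $U$ is quasi-affine. Set
\begin{equation}
P = \{ (z,a,b) \in U \times \bC^2 \;:\; a\,x(z) + b\,y(z) = 1 \}, \qquad D = y\partial_a - x\partial_b.
\end{equation}
The variety $P$ is affine over $\mathit{SL}_2(\bC)$, hence is itself affine. It is a principal bundle over $U$ for the additive group, with the action generated by $D$. Therefore \eqref{eq:bad-base}, which is the relative de Rham complex of $P \rightarrow U$, is a model for $R\Gamma(U,\scrO_U)$.

On a quasi-affine variety, the structure sheaf is a compact generator of the derived category. Taking global sections therefore gives a symmetric monoidal equivalence
\begin{equation} \label{eq:quasi-affine}
\Perf(U) \htp \Perf(R).
\end{equation}

\subsection{Proof of Theorem \ref{th:negative}}
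Let $\phi: X \rightarrow U$ be the pullback of the $r$-th fibre power of our family of abelian surfaces. This is a smooth projective morphism. By \eqref{eq:quasi-affine}, $\scrC = \Perf(X)$ is a smooth and proper dg category over $R$.

Zariski descent and the Hochschild--Kostant--Rosenberg theorem \cite{keller, loday, weibel} identify $C(\scrC/R)$ with $\bigoplus_i R\Gamma(X,\Omega^i_{X/U})[i]$, in such a way that the Connes operator becomes the relative de Rham differential. Hence
\begin{equation} \label{eq:hodge}
H^*\big(C(\scrC/R)[[u]]\big) \iso \prod_{p \in \bZ} H^{*+2p}(X,\Omega^{\geq p}_{X/U}),
\end{equation}
where $u$ acts by the inclusions $\Omega^{\geq p} \rightarrow \Omega^{\geq p-1}$.

Let $\scrH$ be the bundle of $r$-th de Rham cohomology groups of the fibres of $\phi$. By classical Hodge theory \cite{deligne}, $R^r\phi_*\Omega^{\geq p}_{X/U} = F^p\scrH$. Since $U$ has no quasi-coherent cohomology above degree $1$, the Leray spectral sequence gives inclusions
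\begin{equation} \label{eq:inclusion}
H^1(U,F^p\scrH) \hookrightarrow H^{r+1}(X,\Omega^{\geq p}_{X/U}),
\end{equation}
compatible with lowering $p$.

By the K\"unneth formula, $\pi^*V^{\otimes r}$ is a filtered direct summand of $\scrH$, and hence so is $\pi^*W$. In view of \eqref{eq:functions}, it follows that $H^1(\Sigma, Q^\vee \otimes F^p)$ is a direct summand of the left hand side of \eqref{eq:inclusion}, again compatibly with lowering $p$. Through these inclusions, \eqref{eq:epsilon} becomes a class in \eqref{eq:hodge} with
\begin{equation}
u^{r-1}\epsilon \neq 0, \qquad u^r\epsilon = 0.
\end{equation}

Since $u^{r-1}\epsilon$ is annihilated by $u$, it is the image of some $\alpha \in \HH_*(\scrC/R)$ under the connecting map of
\begin{equation}
0 \rightarrow C(\scrC/R)[[u]] \stackrel{u}{\longrightarrow} C(\scrC/R)[[u]] \longrightarrow C(\scrC/R) \rightarrow 0.
\end{equation}
The class $\alpha$ lifts modulo $u^n$ exactly if its image under that connecting map is divisible by $u^{n-1}$. In particular, it lifts modulo $u^r$. On the other hand, $\Omega^{\geq p}_{X/U}$ vanishes for $p > 2r$, so $u^{r-1}\epsilon$ is not infinitely divisible by $u$. There is therefore a largest $j \geq r$ such that $\alpha$ lifts modulo $u^j$, and the $j$-th differential is nonzero on $\alpha$. \qed

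\begin{thebibliography}{99}

\bibitem{atiyah}
M.~Atiyah.
\newblock Complex analytic connections in fibre bundles.
\newblock {\em Trans. Amer. Math. Soc.}, 85:181--207, 1957.

\bibitem{barannikov}
S.~Barannikov.
\newblock Quantum periods. {I}. {S}emi-infinite variations of {H}odge structures.
\newblock {\em Internat. Math. Res. Notices}, 23:1243--1264, 2001.

\bibitem{blanchard}
A.~Blanchard.
\newblock Sur les vari\'et\'es analytiques complexes.
\newblock {\em Ann. Sci. \'Ecole Norm. Sup.}, 73:157--202, 1956.

\bibitem{deligne}
P.~Deligne.
\newblock Th\'eor\`eme de {L}efschetz et crit\`eres de d\'eg\'en\'erescence de suites spectrales.
\newblock {\em Publ. Math. IHES}, 35:107--126, 1968.

\bibitem{efimov}
A.~Efimov.
\newblock Categorical smooth compactifications and generalized {H}odge-to-de {R}ham degeneration.
\newblock {\em Invent. Math.}, 222:667--694, 2020.

\bibitem{fiorenza-manetti}
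D.~Fiorenza and M.~Manetti.
\newblock A period map for generalized deformations.
\newblock {\em J. Noncommut. Geom.}, 3:579--597, 2009.

\bibitem{getzler}
E.~Getzler.
\newblock Cartan homotopy formulas and the {G}auss-{M}anin connection in cyclic homology.
\newblock In {\em Quantum deformations of algebras and their representations}, pages 65--78. Bar-Ilan University, 1993.

\bibitem{goodwillie}
T.~Goodwillie.
\newblock Cyclic homology, derivations, and the free loopspace.
\newblock {\em Topology}, 24:187--215, 1985.

\bibitem{iwanari}
I.~Iwanari.
\newblock Period mappings for noncommutative algebras.
\newblock Preprint, 2016.

\bibitem{kaledin}
D.~Kaledin.
\newblock Spectral sequences for cyclic homology.
\newblock In {\em Algebra, geometry, and physics in the 21st century}, pages 99--129. Birkh\"auser, 2017.

\bibitem{keller}
B.~Keller.
\newblock On the cyclic homology of ringed spaces and schemes.
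\newblock {\em Doc. Math.}, 3:231--259, 1998.

\bibitem{ks}
M.~Kontsevich and Y.~Soibelman.
\newblock Notes on {$A_\infty$}-algebras, {$A_\infty$}-categories and non-commutative geometry.
\newblock In {\em Homological mirror symmetry}, pages 153--219. Springer, 2009.

\bibitem{lalonde-mcduff}
F.~Lalonde and D.~McDuff.
\newblock Symplectic structures on fiber bundles.
\newblock {\em Topology}, 42:309--347, 2003.

\bibitem{loday}
J.-L. Loday.
\newblock {\em Cyclic homology}.
\newblock Springer, second edition, 1998.

\bibitem{lurie}
J.~Lurie.
\newblock {\em Higher algebra}.
\newblock Book manuscript, 2017.

\bibitem{mathew}
A.~Mathew.
\newblock Kaledin's degeneration theorem and topological {H}ochschild homology.
\newblock {\em Geom. Topol.}, 24:2675--2708, 2020.

\bibitem{savelyev}
Y.~Savelyev.
\newblock Global {F}ukaya category {I}.
\newblock {\em Internat. Math. Res. Notices}, 2023.

\bibitem{sullivan}
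D.~Sullivan.
\newblock Infinitesimal computations in topology.
\newblock {\em Publ. Math. IHES}, 47:269--331, 1977.

\bibitem{teleman}
C.~Teleman.
\newblock Gauge theory and mirror symmetry.
\newblock In {\em Proceedings of the International Congress of Mathematicians (Seoul, 2014)}, volume~II, pages 1309--1332.

\bibitem{viehweg-zuo}
E.~Viehweg and K.~Zuo.
\newblock A characterization of certain {S}himura curves in the moduli stack of abelian varieties.
\newblock {\em J. Differential Geom.}, 66:233--287, 2004.

\bibitem{weibel}
C.~Weibel.
\newblock The {H}odge filtration and cyclic homology.
\newblock {\em $K$-Theory}, 12:145--164, 1997.

\end{thebibliography}

\end{document}
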